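\documentclass{elsarticle}

\usepackage{amsthm, amsmath, amssymb, mathrsfs}

\newcommand{\pow}{\mathscr{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\dG}{\breve{\mathbf{\Gamma}}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\fhi}{\varphi}
\newcommand{\rs}{{\restriction}}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
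\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}

\title{Beyond tractability: large reducibilities and the scale property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Determinacy \sep Wadge hierarchy \sep scales \sep Suslin cardinals

\MSC 03E15 \sep 03E60
\end{keyword}

\begin{abstract}
Motto Ros determined, under $\AD+\DC$, the degree-structure induced by the
$\bG$-functions when $\bG$ is a nonselfdual existential pointclass with scales
and uniformization. We remove the uniformization hypothesis, which settles the
case of the odd projective levels. We also show, under $\AD^+$, that the same
structure occurs \emph{only if} $\bG$ or its dual has the scale property.
\end{abstract}

\maketitle

\section{Introduction}

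Call a boldface pointclass $\bG \neq \pow(\RR)$ \emph{existential} if it contains
the clopen sets and is closed under projections, countable unions and countable
intersections.\footnote{Here $\RR = {}^\omega\omega$, and finite products of
$\RR$ and $\omega$ are coded in $\RR$ in the usual way.} The functions
$f \colon \RR \to \RR$ with graph in $\bG$ form a reducibility $\F_\bG$, whose
degrees are semi-well-ordered under determinacy. Let $\bd_\bG$ be the supremum of
the lengths of the prewellorderings in $\bD_\bG = \bG \cap \dG$. We say that the
$\F_\bG$-hierarchy is \emph{standard} if nonselfdual pairs and selfdual degrees
alternate, and a limit level is selfdual exactly when its cofinality is less than
$\bd_\bG$. Andretta and Martin \cite{AM} proved that this is so for
$\bG = \bSigma^1_1$, that is, for Borel reductions. Motto Ros
\cite[Theorem 3.4]{MR10} extended their result to the nonselfdual
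\emph{tractable} pointclasses, namely those with both scales and uniformization,
and left open the case of $\bSigma^1_{2n+1}$ for $n>0$. We know of no later
result that goes beyond the tractable case (compare the list in \cite{MR14}).

In this paper we find out exactly which hierarchies are standard. For nonselfdual
$\bG$, Theorem \ref{main} says that
\begin{center}
\emph{the $\F_\bG$-hierarchy is standard if and only if $\bG$ or $\dG$ is scaled.}
\end{center}
For selfdual $\bG$ one must add that $\bd_\bG$ is regular. Sufficiency is proved
in $\AD+\DC$. Necessity uses also $\AD^+$, which follows from $\AD$ in
$\mathsf{L}(\RR)$. Here are some instances.
\begin{enumerate}
\item The hierarchy induced by the $\bD^1_n$-functions is standard for
\emph{every} $n \geq 1$.

\item Under $\AD^+$, the same holds for the class $\bS(\kappa)$ of
$\kappa$-Suslin sets, for every Suslin cardinal $\kappa$.

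\item Under $\AD+\mathsf{V=L}(\RR)$, the hierarchy is \emph{not} standard for any
$\bG$ with $\bSigma^2_1 \subseteq \bD_\bG$, since by \cite{MS} such a $\bD_\bG$
contains sets without scales. When $\bG$ is nonselfdual the alternation
survives, and the failure occurs at limit levels.

\item The $\sigma$-projective functions induce two consecutive selfdual degrees.
The $\sigma$-projective sets are counted as tractable in \cite{MR10}, so the
theorem of that paper needs the proviso that $\bG$ be nonselfdual (its proof
uses a universal set).
\end{enumerate}

Two points remain open. When the hierarchy is not standard, we do not identify
all of its selfdual levels. Moreover, \cite[Theorem 3.4(ii)]{MR10} allows one to
glue reductions along any $\bD_\bG$-partition of length less than $\bd_\bG$.
Without uniformization we do this only for partitions given by a norm of a scale,
which is enough to determine the degrees.

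Several ideas are borrowed. Theorem \ref{nonselfdual} is a Martin--Monk argument
run with scales, as in \cite[Theorem 3.2]{MR10}, where the use of scales is
credited to Andretta and Martin. The game in Lemma \ref{selection} is modelled on
the generic codes of Kechris and Woodin \cite{KW}. The use of partial reductions
in Proposition \ref{successor} is close to Duparc's conciliatory sets \cite{Du},
and $\bSigma^1_1$-boundedness was applied to closure properties of Wadge classes
by Steel \cite{St}. Lemma \ref{MW} is the argument of Martin and Woodin \cite{MW};
see \cite{Ja,JSS} for the relation between measures and Suslin cardinals. The main
new step for necessity is Lemma \ref{injection}: using a coding of functions in
the style of Martin's partition arguments, we obtain a product of ordinals whose
ultraproducts by distinct measures have distinct cofinalities.

\section{Basic facts and coding}\label{basic}

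We work in $\ZF+\DC+\AD$, and point out every use of $\AD^+$. For undefined
notions see \cite{Mo}. Throughout, $\bG$ is an existential pointclass,
$\bD = \bD_\bG$, $\bd = \bd_\bG$ and $\F = \F_\bG$. The ordinal $\bd<\Theta$ is a
cardinal of uncountable cofinality.

By \cite[Proposition 3.1]{MR10}, $\F$ is the set of $\bD$-measurable functions,
and both $\bG$ and $\dG$ are closed under $\F$-preimages. So $\F$ contains the
Borel functions and is closed under composition and under definition by cases on
a set in $\bD$. We write $A \leq_\bG B$ if $A = f^{-1}(B)$ for some $f \in \F$,
and $A \leq_\W B$ if $f$ can be taken continuous. A set $A$ is \emph{selfdual} if
$A \leq_\bG \neg A$. We fix a Borel map $\ev \colon \RR^2 \to \RR$ such that every
continuous function has the form $\ev(z,\cdot)$.

By \cite[Theorem 3.1]{MR09}, the $\F$-hierarchy is well-founded of length
$\Theta$, each level is a selfdual degree or a nonselfdual pair, and each
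nonselfdual pair is followed by a selfdual degree. Level $0$ consists of
$\{\emptyset\}$ and $\{\RR\}$, and level $1$ is the rest of $\bD$. The set
\[ \B_A = \{ B \subseteq \RR \mid B <_\bG A \} \]
is the union of the levels below that of $A$. It is closed under complements and
$\F$-preimages, and by Wadge's lemma $B \leq_\W A$ for every $B \in \B_A$.

A \emph{$\bD$-norm} is a surjection $\rho$ of a set $K \in \bD$ onto an ordinal
such that the induced prewellordering $\leq_\rho$ is in $\bD$. The lengths of the
$\bD$-norms are the ordinals below $\bd$. A \emph{$\bD$-scale} is a scale
consisting of $\bD$-norms. A set with a $\bD$-scale is $\kappa$-Suslin for some
$\kappa<\bd$. If $\bG$ or $\dG$ is scaled, every set in $\bD$ has a $\bD$-scale.

Let $\bSigma^1_1(Q)$ be the least existential pointclass containing $Q$ and
$\neg Q$, and similarly for two parameters. It has a universal set defined
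canonically from the parameters. If these are in $\bD$, each of its members is the
projection of a set in $\bD$, because such projections form an existential
pointclass.

\begin{fact}[Coding Lemmas; {\cite[7D]{Mo}, \cite{KKMW}}]\label{coding}
Let $\rho$ map $K \subseteq \RR$ onto $\eta$.
\begin{enumerate}[i)]
\item For every sequence $\seq{Z_\xi}{\xi<\eta}$ of nonempty sets of reals there is
a \emph{choice set} $C \subseteq K \times \RR$ in $\bSigma^1_1(\leq_\rho)$: if
$(w,z) \in C$ then $z \in Z_{\rho(w)}$, and for each $\xi<\eta$ there is
$(w,z) \in C$ with $\rho(w)=\xi$.
\item There are sets $C_\xi \subseteq \RR^2$ in
$\bSigma^1_1(\rho^{-1}[\xi], \rho^{-1}\{\xi\})$, for $\xi<\eta$, such that for
every sequence $\seq{Z_\xi}{\xi<\eta}$ of nonempty sets of reals there is $x$ with
$\emptyset \neq C_\xi(x) \subseteq Z_\xi$ for all $\xi$. Here $C_\xi(x)$ is the
section of $C_\xi$ at $x$.
\end{enumerate}
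\end{fact}

We use three standard consequences of part \textit{i)}. If $\rho$ is a $\bD$-norm,
the $\rho$-preimage of any set of ordinals is in $\bD$. If $\kappa<\bd$, then
$\bS(\kappa) \subseteq \bG$. If $\bG$ is nonselfdual, it is closed under
well-ordered unions of length less than $\bd$.

\begin{fact}[Kechris, Solovay, Steel \cite{KSS}]\label{pwo}
If $\bG$ is nonselfdual, then $\bG$ or $\dG$ is normed. If $\bG$ is selfdual, the
Wadge ranks of its members are the ordinals below $\bd$.
\end{fact}

\begin{fact}[Kechris, Kleinberg, Moschovakis, Woodin \cite{KKMW}]\label{games}
If $\kappa<\Theta$, every game on $\kappa$ whose payoff is a Suslin and co-Suslin
subset of ${}^\omega\kappa$ is determined.
\end{fact}

\begin{fact}[Jackson, Martin \cite{JM}]\label{unions}
A normed nonselfdual existential pointclass which is closed under coprojections is
closed under arbitrary well-ordered unions.
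\end{fact}

The last fact summarizes the analysis of Suslin cardinals due to Kechris, Martin,
Steel, Woodin and Jackson. See \cite[\S 3, in particular 3.8 and 3.28]{Ja} and
\cite{Ke}. It is our only use of $\AD^+$.

\begin{fact}[$\AD^+$]\label{suslin}
\begin{enumerate}[i)]
\item The Suslin cardinals are closed below $\Theta$.
\item If $\kappa$ is a Suslin cardinal, then $\bS(\kappa)$ is nonselfdual, and
either it or its dual is scaled.
\item If $\lambda<\Theta$ is a limit of Suslin cardinals and
$\cof(\lambda)>\omega$, then $\bigcup_{\kappa<\lambda} \bS(\kappa) = \bD_{\bG_1}$
for a scaled nonselfdual pointclass $\bG_1$.
\end{enumerate}
\end{fact}

\section{Existential pointclasses and alternation}

We begin with the part of the analysis that needs no scales.

\begin{proposition}\label{successor}
If $\bG$ is nonselfdual, every selfdual degree is followed by a nonselfdual pair.
\end{proposition}

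\begin{proof}
Let $r \in \F$ reduce $A$ to $\neg A$, and let $\bG'$ be the normed one of $\bG$
and $\dG$. Call a partial function $g$ from $\RR$ to $\RR$ \emph{good} if
\[ R_g = \{ (x,n,m) \mid x \in \dom g \wedge g(x)(n)=m \} \in \bG'. \]
In that case $\dom g \in \bG'$. Let $\bL = \{ g^{-1}(A) \mid g \text{ is good}\}$.
This class contains $A$ and is closed under $\F$-preimages.

Let $U \in \bG'$ be universal for the subsets of $\RR \times \omega \times \omega$
in $\bG'$. Since $\bG'$ is normed, some $U^* \in \bG'$ uniformizes $U$ in its last
coordinate \cite[4B.4]{Mo}. Define $u(e,x)$ when
$\forall n \exists m\, U^*(e,x,n,m)$, letting $u(e,x)(n)$ be the unique such $m$.
Then $u$ is good, and $u(e,\cdot) = g$ whenever $U_e = R_g$. So
$A^* = u^{-1}(A)$ belongs to $\bL$ and is universal for it. By diagonalization
$\neg A^* \notin \bL$. Hence $A^*$ is nonselfdual and $A <_\bG A^*$.

It remains to show that $B <_\bG A^*$ implies $B \leq_\bG A$. Both $B$ and $\neg B$
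are in $\bL$, say $B = g_0^{-1}(A)$ and $\neg B = g_1^{-1}(A)$. The domains of
$g_0$ and $g_1$ cover $\RR$. By the reduction property of $\bG'$ there is
$D \in \bD$ with $D \subseteq \dom g_0$ and $\neg D \subseteq \dom g_1$. Each set
$\{x \in D \mid g_0(x)(n) = m\}$ is in $\bG'$, and so is its complement in $D$,
being a countable union of sets of the same form. Thus $g_0 \rs D$ is
$\bD$-measurable, and so is $g_1 \rs \neg D$. The function equal to $g_0$ on $D$
and to $r \circ g_1$ on $\neg D$ is therefore in $\F$, and it reduces $B$ to $A$.
\end{proof}

Limit levels are affected by the following set of cardinals.

\begin{defin}
A map $\fhi$ from $G \subseteq \RR$ to a regular cardinal $\theta$ is
\emph{$\bSigma^1_1$-bounded} if it is bounded below $\theta$ on every analytic
subset of $G$. The \emph{spectrum} $\Sp(\bG)$ is the set of infinite regular
$\theta$ for which some $G \in \bD$ carries a cofinal $\bSigma^1_1$-bounded map
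into $\theta$.
\end{defin}

\begin{lemma}\label{bounded}
Let $A \notin \bD$ and let $\theta$ be an infinite regular cardinal. Suppose that
$\B_A$ is the union of an increasing sequence $\seq{\bL_i}{i<\theta}$ of boldface
pointclasses, each different from $\B_A$. If $\theta<\bd$ or
$\theta \in \Sp(\bG)$, then $A$ is selfdual.

In particular, a limit level whose cofinality is less than $\bd$, or belongs to
$\Sp(\bG)$, is selfdual.
\end{lemma}

\begin{proof}
Suppose that $A$ is nonselfdual. Let $Z$ be the set of pairs $z=(z_0,z_1)$ such
that $B_z = \{y \mid \ev(z_0,y) \in A\}$ is the complement of
$\{y \mid \ev(z_1,y) \in A\}$. Every member of $\B_A$ has the form $B_z$. So the
sets $Z_i = \{ z \in Z \mid B_z \notin \bL_i \}$ are nonempty and decreasing.
We claim:
\begin{equation}\label{miss}
\text{if $G \in \bD$, $\tau \in \F$ and $\tau[G] \subseteq Z$, then
$\tau[G] \cap Z_i = \emptyset$ for some $i<\theta$.}
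\end{equation}
Let $E = \{ (x,y) \mid x \in G \wedge y \in B_{\tau(x)} \}$. Sending $(x,y)$ to
$\ev(\tau(x)_0,y)$ for $x \in G$, and to a fixed point outside $A$ otherwise, we
get $E \leq_\bG A$. Using $\tau(x)_1$ and a point of $A$ we get
$\neg E \leq_\bG A$. As $A$ is nonselfdual, $E \in \B_A$. So $E \in \bL_i$ for some
$i$, and all the sections of $E$ are in $\bL_i$. This proves \eqref{miss}.

If $\theta<\bd$, apply Fact \ref{coding} to the $Z_i$ and a $\bD$-norm of length
$\theta$. The choice set is the projection of some $G \in \bD$, and the map
$\tau(w,z,v) = z$ on $G$ contradicts \eqref{miss}.

If $\fhi \colon G \to \theta$ witnesses $\theta \in \Sp(\bG)$, consider the game in
which I plays $x$, II plays $z$, and II wins if and only if $x \notin G$ or
$z \in Z_{\fhi(x)}$. The plays of a winning strategy for I would form an analytic
subset of $G$. Then $\fhi$ would be bounded on them by some $i$, and II would beat
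the strategy with any $z \in Z_i$. So II has a winning strategy $\tau$. Since
$\fhi$ is cofinal, $\tau[G] \subseteq Z$ meets every $Z_i$, against \eqref{miss}.

For the last assertion, let $\bL_i$ be the union of the levels below $\alpha_i$,
where $\seq{\alpha_i}{i<\theta}$ is increasing and cofinal in the given limit.
\end{proof}

\section{Scaled pointclasses without uniformization}

In this section we assume that $\bG$ or $\dG$ is scaled. The next lemma is our
substitute for uniformization.

\begin{lemma}\label{selection}
Let $\psi$ be one of the norms of a $\bD$-scale on $K \in \bD$, and let $Z_\xi$ be a
nonempty set of reals for each $\xi$ in the range of $\psi$. Then there is
$s \in \F$ such that $s(x) \in Z_{\psi(x)}$ for all $x \in K$.
\end{lemma}

\begin{proof}
Enumerate the scale as $\seq{\psi_n}{n \in \omega}$ with $\psi_0 = \psi$. Let $T$
be its tree, which consists of the pairs
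$(x \rs n, \seq{\psi_i(x)}{i<n})$ for $x \in K$. It is a tree on
$\omega \times \kappa$ for some $\kappa<\bd$. If $(x,\vec\alpha)$ is a branch of
$T$, then $x \in K$ and $\psi(x) \leq \alpha_0$. By Fact \ref{coding} there is a
choice set for the $Z_\xi$ of the form $\{ (w,z) \mid \exists v\, (w,z,v) \in C\}$
with $C \in \bD$.

Consider the following game. In round $n$, player I plays $x(n)$ and $\alpha_n$,
and then II plays $w(n)$, $\beta_n$, $z(n)$ and $v(n)$. Player I must keep
$(x,\vec\alpha)$ in $T$. Player II must keep $(w,\vec\beta)$ in $T$ and play
$\beta_0 = \alpha_0$. The first player to break a rule loses. If nobody does, II
wins if and only if
\[ (w,z,v) \in C \quad\text{and}\quad \psi(x) \leq \psi(w). \]
The winning set of each player is built by finite unions and intersections from
open sets, closed sets, and a continuous preimage of a set in $\bD$. Since the sets
in $\bD$ are Suslin, the game is determined by Fact \ref{games}.

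Player I has no winning strategy. After a legal first move of I, the ordinal
$\alpha_0$ is in the range of $\psi$. So II can pick $(w,z,v) \in C$ with
$\psi(w) = \alpha_0$ and play it with $\beta_n = \psi_n(w)$. If I obeys the rules,
then $\psi(x) \leq \alpha_0 = \psi(w)$, and II wins.

Fix a winning strategy for II. For $x \in K$, let $s(x)$ be the real $z$ which it
produces when I plays $x$ and $\alpha_n = \psi_n(x)$. In this run
$\psi(x) \leq \psi(w) \leq \beta_0 = \psi(x)$, so $s(x) \in Z_{\psi(x)}$. Finally,
$s(x) \rs n$ depends only on $x \rs n$ and $\psi_0(x), \dots, \psi_{n-1}(x)$, and
the lexicographic order on these data induces a $\bD$-norm on $K$. Hence $s$ is
$\bD$-measurable on $K$. Extend it by a constant.
\end{proof}

\begin{theorem}\label{nonselfdual}
Let $A \notin \bD$. Suppose that for every $\eta<\bd$ and every sequence
$\seq{B_\xi}{\xi<\eta}$ in $\B_A$ there is $B \in \B_A$ with $B_\xi \leq_\W B$ for
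all $\xi$. Then $A$ is nonselfdual.
\end{theorem}

\begin{proof}
Suppose $A \leq_\bG \neg A$. Call $D \in \bD$ \emph{large} if
$A \cap D \notin \B_A$. Since $A \cap D \leq_\bG A$, this means
$A \cap D \equiv_\bG A$. Clearly $\RR$ is large, and large sets are nonempty.

\smallskip\noindent
\emph{Claim 1.} Let $D$ be large, let $\psi$ be a norm of a $\bD$-scale on $K$, and
let $u \in \F$ have range in $K$. Then $\psi \circ u$ is constant on a large subset
of $D$.

Otherwise none of the sets $D_\xi = \{x \in D \mid \psi(u(x)) = \xi\}$ is large.
Take $B \in \B_A$ with $A \cap D_\xi \leq_\W B$ for all $\xi$. Let $Z_\xi$ be the
set of $z$ such that $\ev(z,\cdot)$ reduces $A \cap D_\xi$ to $B$, and let $s$ be
given by Lemma \ref{selection}. The map which sends $x \in D$ to
$\ev(s(u(x)),x)$, and all other points to a fixed point outside $B$, is in $\F$ and
reduces $A \cap D$ to $B$. This contradicts the largeness of $D$.

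\smallskip\noindent
\emph{Claim 2.} If $D$ is large, there is $g \in \F$ with range in $D$ such that
$x \in A \iff g(x) \notin A$ for all $x$.

Let $g' \in \F$ reduce $\neg A$ to $A \cap D$. There is $p \in D \setminus A$, as
otherwise $A \cap D = D \in \bD \subseteq \B_A$. Put $g(x) = g'(x)$ if
$g'(x) \in D$, and $g(x) = p$ otherwise.

\smallskip
We now choose large sets $\RR = D_0 \supseteq D_1 \supseteq \cdots$, functions
$g_n \colon \RR \to D_n$ as in Claim 2, and $\bD$-scales
$\seq{\psi^n_k}{k \in \omega}$ on the graphs of the $g_n$. We include the digits of
the argument among the norms of each scale. Thus a sequence in the graph along
which every norm is eventually constant converges to a point of the graph. For
$z \in {}^\omega 2$ let $g^z_n$ be $g_n$ if $z(n)=1$ and the identity otherwise.
Put $u^z_{m,n} = g^z_m \circ \dots \circ g^z_{n-1}$, with $u^z_{n,n}$ the identity.
We require that for all $z$ and all $m,k<n$,
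\begin{equation}\label{freeze}
x \mapsto \psi^m_k\bigl(u^z_{m+1,n}(x),\, g_m(u^z_{m+1,n}(x))\bigr)
\quad\text{is constant on } D_n .
\end{equation}
For a given $n$ there are finitely many such maps, and they involve only the
objects chosen before stage $n$. So $D_n$ is obtained from $D_{n-1}$ by finitely
many applications of Claim 1.

Pick $p_n \in D_n$ and let $x^z_{m,n} = u^z_{m,n}(p_n)$. If $m < n \leq n'$, then
$x^z_{n,n'} \in D_n$ and $x^z_{m+1,n'} = u^z_{m+1,n}(x^z_{n,n'})$. By
\eqref{freeze}, the pairs $(x^z_{m+1,n}, g_m(x^z_{m+1,n}))$ converge, as
$n \to \infty$, to a point of the graph of $g_m$. It follows that all the limits
$x^z_m = \lim_n x^z_{m,n}$ exist and that $x^z_m = g^z_m(x^z_{m+1})$. Moreover,
$x^z_m$ depends only on the values $z(i)$ for $i \geq m$. Hence changing one digit
of $z$ always changes the truth value of $x^z_0 \in A$. So
$\{ z \mid x^z_0 \in A \}$ lacks the Baire property, contradicting $\AD$.
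\end{proof}

\begin{corollary}\label{scaledcase}
\begin{enumerate}[i)]
\item Every limit level of cofinality at least $\bd$ is a nonselfdual pair.
\item If $\bG$ is selfdual and $\bd$ is regular, every selfdual degree is followed
by a nonselfdual pair.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A$ be in the level in question. We check the hypothesis of Theorem
\ref{nonselfdual} for a sequence $\seq{B_\xi}{\xi<\eta}$ in $\B_A$ with $\eta<\bd$.
In case \textit{i)}, some $B \in \B_A$ lies in a higher level than all the
$B_\xi$, and this $B$ works.

In case \textit{ii)}, $\B_A = \{B \mid B \leq_\bG A_0\}$ for a selfdual $A_0$. For
each $\xi$ consider the least Wadge rank of the graph of an $\F$-reduction of
$B_\xi$ to $A_0$. By Fact \ref{pwo} and regularity, these ranks are bounded below
$\bd$. So there is $Q \in \bG$ such that each $B_\xi$ has a reduction to $A_0$ with
graph in $\bSigma^1_1(Q)$. Let $V \subseteq \RR^3$ be universal for
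$\bSigma^1_1(Q)$. The set $N$ of those $e$ for which $V_e$ is the graph of a total
function is in $\bG$, because $\bG$ is closed under complements and projections.
Let $f(e,x)$ be the value of this function at $x$ if $e \in N$, and a fixed real
otherwise. Then $f \in \F$, so $B = f^{-1}(A_0) \in \B_A$, and every $B_\xi$ is a
section of $B$.
\end{proof}

\section{Measures and the necessity of scales}

We now show that, without scales, the spectrum is not contained in $\bd$. The
first step is to locate the pointclass at which the scales run out.

\begin{lemma}[$\AD^+$]\label{gap}
Suppose that neither $\bG$ nor $\dG$ is scaled. Then there is a scaled nonselfdual
existential pointclass $\bG_0 \subseteq \bD$ which is closed under coprojections
and contains $\bS(\kappa)$ for every $\kappa<\bd$.
\end{lemma}

\begin{proof}
By Wadge's lemma, a nonselfdual pointclass properly contained in $\bG$ is
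contained in $\bD$. Let $\nu$ be the supremum of the Suslin cardinals below $\bd$,
and let $\bL = \bigcup_{\kappa<\bd} \bS(\kappa) \subseteq \bG$. Every set with a
$\bD$-scale is in $\bL$.

Suppose first that $\nu = \bd$. By Fact \ref{suslin}, $\bL = \bD_{\bG_1}$ with
$\bG_1$ scaled and nonselfdual. If $\bG = \bL$, then a $\bG_1$-scale on a set in
$\bG$ is a $\bG$-scale, and $\bG$ is scaled. So $\bG \neq \bL$, and $\bG$ contains
$\bG_1$ or its dual. By our hypothesis the inclusion is proper, whence
$\bG_1 \subseteq \bD$. Then all the sets in $\bG_1$ have $\bD$-scales, and
$\bG_1 \subseteq \bD_{\bG_1}$, which is absurd.

Thus $\nu<\bd$. By Fact \ref{suslin}, $\nu$ is a Suslin cardinal, and
$\bG_0 = \bS(\nu) = \bL$ is nonselfdual and is scaled or has a scaled dual. So
$\bG_0 \neq \bG$, and $\bG_0 \subseteq \bD$. Fix $P \in \bG_0 \setminus \dG_0$. As
$\neg P \notin \bL$, the set $\neg P$ has no $\bD$-scale. Hence $\dG_0$ is not
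scaled, and $\bG_0$ is.

Finally, suppose that $\bG_2 = \forall^\RR \bG_0$ is larger than $\bG_0$. By the
Second Periodicity Theorem \cite[6C.3]{Mo}, $\bG_2$ is scaled. By Wadge's lemma
$\neg P \in \bD_{\bG_2}$. Also $\bD_{\bG_2} \subseteq \bD$, because
$\dG_2 = \exists^\RR \dG_0 \subseteq \bG$. So a $\bG_2$-scale on $\neg P$ is a
$\bD$-scale, a contradiction.
\end{proof}

By a \emph{measure} we mean a countably complete ultrafilter, possibly principal.
By $\DC$, ultraproducts of ordinals by measures are well-ordered, and we identify
them with ordinals.

\begin{lemma}\label{injection}
Let $\bG_0$ be a normed nonselfdual existential pointclass closed under
coprojections, and let $\lambda = \bd_{\bG_0}$. There are a set $G \in \dG_0$ and
an injection $\mu \mapsto \theta_\mu$ from the measures on $\lambda$ into the
infinite regular cardinals such that $G$ carries a cofinal $\bSigma^1_1$-bounded
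map into each $\theta_\mu$.
\end{lemma}

\begin{proof}
Let $\bD_0 = \bD_{\bG_0}$. Both $\bG_0$ and $\dG_0$ are existential. So $\bD_0$ is
closed under complements, projections, and well-ordered intersections of length
less than $\lambda$. A $\bG_0$-norm on a complete $\bG_0$ set has length $\lambda$
\cite[4C.14]{Mo}, and its proper initial segments are in $\bD_0$. Applying Fact
\ref{coding}\,\textit{ii)} to it we get sets $C_\beta \in \bD_0$, for
$\beta<\lambda$.

We define sets $G_\beta \in \bD_0$ by recursion on $\beta<\lambda$. Let
\[ H_\beta = \bigcap\nolimits_{\alpha<\beta} G_\alpha
\qquad\text{and}\qquad
\bL_\beta = \bSigma^1_1(H_\beta, C_\beta) \subseteq \bD_0 , \]
with $H_0 = \RR$. Let $V^\beta \subseteq \RR \times \RR^2$ be the canonical
universal set for $\bL_\beta$, and let $W_\beta \in \bD_0$ be the set of $y$ such
that the relation $V^\beta_y$ is well-founded. For $y \in W_\beta$ let
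$|y|_\beta$ be the rank of this relation, and let $h(\beta)$ be the supremum of
these ranks. Put
\[ G_\beta = \{ x \mid C_\beta(x) \subseteq W_\beta \},
\qquad
f_x(\beta) = \sup \{ |y|_\beta \mid y \in C_\beta(x) \}
\quad (x \in G_\beta). \]

If $Y \subseteq W_\beta$ is in $\bL_\beta$, then the disjoint sum of the relations
$V^\beta_y$ for $y \in Y$, with a new point on top, is a well-founded relation in
$\bL_\beta$. So $\sup_{y \in Y} |y|_\beta < h(\beta)$, and in particular $h(\beta)$
is a limit ordinal. Taking $Y = \bigcup_{x \in X} C_\beta(x)$ we obtain
\begin{equation}\label{block}
X \in \bL_\beta \ \wedge\ X \subseteq G_\beta
\quad\Longrightarrow\quad \sup\nolimits_{x \in X} f_x(\beta) < h(\beta).
\end{equation}
Let $G = \bigcap_{\beta<\lambda} G_\beta$. By Fact \ref{unions}, $G \in \dG_0$. For
$x \in G$ we have $f_x \in \prod_\beta h(\beta)$. Conversely, every
$f \in \prod_\beta h(\beta)$ is dominated everywhere by some $f_x$ with $x \in G$:
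apply the defining property of the $C_\beta$ to the sets
$Z_\beta = \{ y \in W_\beta \mid |y|_\beta \geq f(\beta) \}$.

For a measure $\mu$ on $\lambda$ let
\[ \theta_\mu = \cof \Bigl( \prod\nolimits_{\beta<\lambda} h(\beta) / \mu \Bigr). \]
Fix an increasing cofinal sequence of length $\theta_\mu$ in this ultraproduct, and
for $x \in G$ let $\fhi_\mu(x)$ be the index of its first term above $[f_x]_\mu$.
Then $\fhi_\mu \colon G \to \theta_\mu$ is cofinal. It is bounded on any
$X \subseteq G$ such that $\sup_{x \in X} f_x(\beta) < h(\beta)$ for $\mu$-almost
all $\beta$. By \eqref{block}, it is therefore $\bSigma^1_1$-bounded.

Now suppose that $\mu \neq \nu$ and $\theta_\mu = \theta_\nu$. Fix $S \in \mu$ with
$\lambda \setminus S \in \nu$. Consider the game in which I plays $x$ and II plays
$y$. If $x,y \in G$, then II wins if and only if $\fhi_\nu(y) > \fhi_\mu(x)$.
Otherwise let $\beta$ be least such that $x \notin G_\beta$ or $y \notin G_\beta$.
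If just one of the two reals is outside $G_\beta$, its player loses. If both are,
then I loses when $\beta \in S$ and II loses when $\beta \notin S$.

Suppose that I has a winning strategy $\sigma$, viewed as a continuous function.
If $y \in H_\beta$, then $\sigma(y) \in H_\beta$, for otherwise I would fail
strictly before II. If moreover $\beta \in S$, then $\sigma(y) \in G_\beta$, since
I loses a tie at $\beta$. Thus $\sigma[G] \subseteq G$, and for each $\beta \in S$
\[ \sigma[G] \subseteq \sigma[H_\beta] \subseteq G_\beta
\qquad\text{and}\qquad \sigma[H_\beta] \in \bL_\beta . \]
By \eqref{block}, $\fhi_\mu$ is bounded on $\sigma[G]$. So II beats $\sigma$ by
playing $y \in G$ with $\fhi_\nu(y)$ large enough.

Suppose instead that II has a winning strategy $\tau$. The same argument at the
ordinals $\beta \notin S$ shows that $\tau[G] \subseteq G$ and that $\fhi_\nu$ is
bounded on $\tau[G]$. So I beats $\tau$ by playing $x \in G$ with $\fhi_\mu(x)$
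large enough. The game is thus undetermined, a contradiction.
\end{proof}

To use Lemma \ref{injection} we need to know that there are many measures. The
following lemma is the argument of \cite{MW} combined with the Martin--Solovay
construction. We include a proof because we need the bound $\eta$.

\begin{lemma}\label{MW}
Let $\lambda$ be a cardinal of uncountable cofinality, and suppose that the set of
measures on $\lambda$ injects into some $\eta<\Theta$. Then the complement of every
$\lambda$-Suslin set is $\eta$-Suslin.
\end{lemma}

\begin{proof}
Let $M$ be the set of all measures on the sets $\lambda^n$, $n \geq 1$. It injects
into $\eta$. For $\mu \in M$ let $o_\mu$ be the ultrapower of $\lambda$ by $\mu$.
The map sending $[f]_\mu$ to the image of $\mu$ under $s \mapsto (s,f(s))$ is an
injection of $o_\mu$ into $M$, so $|o_\mu| \leq \eta$. If $\nu$ is a measure on
$\lambda^{n+1}$ which projects to $\mu$ on $\lambda^n$, let
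$j_{\mu\nu} \colon o_\mu \to o_\nu$ be the induced embedding.

Let $P = p[T]$ with $T$ a tree on $\omega \times \lambda$. Write
$T_t = \{ s \mid (t,s) \in T\}$ and $T_x = \bigcup_n T_{x \rs n}$. Since
$\cof(\lambda)>\omega$, we may assume that the first ordinal of each node bounds
the others. Then, for $x \notin P$, every nonempty node of $T_x$ has rank less than
$\lambda$.

For countable $\sigma \subseteq M$, let $X_\sigma$ be the set of $x$ for which
there is $c \in \prod_{\mu \in \sigma} o_\mu$ such that
\[ c(\nu) < j_{\mu\nu}(c(\mu)) \]
whenever $\mu,\nu \in \sigma$, $\nu$ is a measure on $\lambda^{n+1}$ projecting to
$\mu$ on $\lambda^n$, and $T_{x \rs (n+1)} \in \nu$. The set $X_\sigma$ is
$\eta$-Suslin. It contains $\neg P$: for $x \notin P$, let $c(\mu)$ be represented
by the rank function of $T_x$, extended by $0$. So it is enough to find $\sigma$
with $X_\sigma \cap P = \emptyset$. Suppose there is none.

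Consider the following game for each $\sigma$. In round $n$, player I plays $x(n)$
and $\alpha_n$, keeping $(x,\vec\alpha)$ in $T$. Then II plays a measure
$\mu_n \in \sigma$ on $\lambda^{n+1}$ which contains $T_{x \rs (n+1)}$ and, if
$n>0$, projects to $\mu_{n-1}$. Then I plays $\gamma_n < o_{\mu_n}$, with
$\gamma_n < j_{\mu_{n-1}\mu_n}(\gamma_{n-1})$ if $n>0$. The first player unable to
move loses, and I wins all infinite runs. A point of $X_\sigma \cap P$, together
with its witnesses, gives I a winning strategy. The game is closed for I and the
moves are well-ordered. So I has a canonical winning strategy, namely to play the
least move leading to a winning position.

Fix a surjection $\pi \colon \RR \to M$. For a Turing degree $d$ let $\sigma_d$ be
the $\pi$-image of the reals recursive in $d$, and let $\Sigma_d$ be the canonical
strategy for $\sigma_d$. We define $x(n)$ and $\mu_n$ recursively. Suppose that,
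on a cone of $d$, the moves $\mu_0,\dots,\mu_{n-1}$ are legal against $\Sigma_d$
and $\Sigma_d$ plays $x \rs n$. Let $x^d(n)$ and $\alpha^d_n$ be its next moves. By
Martin's cone theorem, $x^d(n)$ has a constant value $x(n)$ on a cone, and
\[ \mu_n = \{ S \subseteq \lambda^{n+1} \mid
(\alpha^d_0,\dots,\alpha^d_n) \in S \text{ on a cone of } d \} \]
is a measure. It contains $T_{x \rs (n+1)}$, projects to $\mu_{n-1}$, and belongs
to $\sigma_d$ on a cone. So the recursion continues.

For some $d$ all the $\mu_n$ are legal, and $\Sigma_d$ answers them with ordinals
$\gamma_n = [f_n]_{\mu_n}$. For $n>0$, the set of $s$ with
$f_n(s) < f_{n-1}(s \rs n)$ is in $\mu_n$. Intersecting countably many cones, we
find $d'$ such that the ordinals $f_n(\alpha^{d'}_0,\dots,\alpha^{d'}_n)$ form an
infinite descending sequence, a contradiction.
\end{proof}

We can now put everything together.

\begin{theorem}[$\AD+\DC$]\label{main}
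Let $\bG$ be an existential pointclass.
\begin{enumerate}[i)]
\item Every limit level of cofinality less than $\bd_\bG$ is selfdual.
\item If $\bG$ is nonselfdual, then nonselfdual pairs and selfdual degrees
alternate.
\item If $\bG$ or $\dG$ is scaled, then every limit level of cofinality at least
$\bd_\bG$ is a nonselfdual pair.
\item If $\bG$ is selfdual and $\bd_\bG$ is singular, then levels $1$ and $2$ are
both selfdual. If $\bG$ is selfdual and scaled and $\bd_\bG$ is regular, then
nonselfdual pairs and selfdual degrees alternate.
\item Assume $\AD^+$. If neither $\bG$ nor $\dG$ is scaled, there is a regular
$\theta$ with $\bd_\bG \leq \theta < \Theta$ such that every limit level of
cofinality $\theta$ is selfdual.
\end{enumerate}
Hence, under $\AD^+$, the $\F_\bG$-hierarchy is standard if and only if $\bG$ or
$\dG$ is scaled and, in case $\bG$ is selfdual, $\bd_\bG$ is regular. The
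implication from right to left does not need $\AD^+$.
\end{theorem}

\begin{proof}
Parts \textit{i)}, \textit{ii)} and \textit{iii)} are given by Lemma \ref{bounded},
Proposition \ref{successor} and Corollary \ref{scaledcase}, respectively.

For part \textit{iv)}, let $\bd$ be singular and let $A$ be in level $2$. Then
$\B_A = \bG$. By Fact \ref{pwo}, this is an increasing union of $\cof(\bd) < \bd$
proper boldface subclasses, so $A$ is selfdual by Lemma \ref{bounded}. The regular
case is in Corollary \ref{scaledcase}.

For part \textit{v)}, take $\bG_0$ from Lemma \ref{gap} and apply Lemma
\ref{injection} to it. Since $G \in \dG_0 \subseteq \bD$, every $\theta_\mu$ is in
$\Sp(\bG)$. Also $\theta_\mu < \Theta$, as $G$ maps cofinally into it. By Lemma
\ref{bounded} it suffices to find $\mu$ with $\theta_\mu \geq \bd$.

Suppose there is none. Then the measures on $\lambda = \bd_{\bG_0}$ inject into
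$\bd$. Let $P \in \bG_0 \setminus \dG_0$. Since $\bG_0$ is scaled, $P$ is
$\lambda$-Suslin. By Lemma \ref{MW}, $\neg P = p[T]$ for a tree $T$ on
$\omega \times \bd$. As $\cof(\bd)>\omega$,
\[ \neg P = \bigcup\nolimits_{\kappa<\bd} p[T \rs \kappa], \]
and each set in this union is in $\bG_0$ by Lemma \ref{gap}. Then
$\neg P \in \bG_0$ by Fact \ref{unions}, a contradiction.

The final statement follows from \textit{i)}--\textit{v)}. Note that in
\textit{v)} a limit level of cofinality $\theta$ does exist, because the hierarchy
has length $\Theta$.
\end{proof}

In particular, since $\bPi^1_{2n+1}$ is scaled, under $\AD+\DC$ the degrees induced
by the $\bD^1_{2n+1}$-functions are arranged as follows:
\begin{small}
\[
\begin{array}{ccccccccccc}
\bullet & & \bullet & & & & \bullet & & \bullet & & \\
 & \bullet & & \bullet & \cdots & \bullet & & \cdots & & \bullet & \cdots \\
\bullet & & \bullet & & & & \bullet & & \bullet & & \\
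 & & & & & \uparrow & & & \uparrow & & \\
 & & & & & \cof < \bd^1_{2n+1} & & & \cof \geq \bd^1_{2n+1} & &
\end{array}
\]
\end{small}
Thus the odd projective levels follow the same pattern as the even ones.

\end{document}
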